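\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A real proof of decay of geometry]{A short real proof of decay of geometry for a class of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ji and Ma proved that the scaling factors of the twin principal nest decay exponentially for bimodal cubic polynomials with generalized Fibonacci combinatorics. We give a short proof on the real line, whose only analytic tool is the expansion of the Poincar\'e metric by maps with negative Schwarzian derivative. No a priori bounds, real or complex, are needed. The proof applies to all bimodal maps with these combinatorics, negative Schwarzian derivative and quadratic critical points, and it gives a rate independent of the map.
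\end{abstract}

\maketitle

\section{Introduction}

An interval map has decay of geometry when successive return domains around its critical points become exponentially small relative to one another. For non-renormalizable unimodal maps with a recurrent quadratic critical point, this property underlies the solution of Milnor's attractor problem. Lyubich and Milnor \cite{LM} established it for the Fibonacci map. General combinatorics were treated with complex methods by Lyubich \cite{L1} and by Graczyk, Sands and \'Swi\c atek \cite{GSS}. Later Shen \cite{S} found a real proof, valid for critical orders in $(1,2]$.

With two quadratic critical points the answer depends on the combinatorics. \'Swi\c atek and Vargas \cite{SV} found a non-renormalizable cubic polynomial with bounded geometry. Vargas \cite{V} defined Fibonacci bimodal maps by following both critical points at once. Ji and Ma \cite{JM} placed these maps in a large combinatorial class and proved decay of geometry for the cubic polynomials in it. They extend the return maps to the plane by a Yoccoz puzzle, obtain complex bounds from separation symbols, and make the moduli grow by a case analysis which uses the conformal roughness of \cite{GS}. As Ji notes in \cite{J}, that proof does not carry over directly to smooth maps.

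The purpose of this paper is to give an elementary proof of the theorem of Ji and Ma. We follow a single number $q_n$, the product of two derivatives at the critical values and two distances of closest approach to the critical points. The chain rule and the real Schwarz lemma show that $q_n$ increases, with a relative gain at least proportional to the fraction by which the nest shrinks. The nest shrinks to the critical points, so $q_n\to\infty$. This forces small scaling factors, and from then on the gain is definite.

Several ingredients have a history. Cross-ratio estimates for derivatives along the critical orbit were used for Fibonacci unimodal maps by Keller and Nowicki \cite{KN}, and one-sided estimates of the kind in Lemma \ref{lem:fold} are familiar from Nowicki and van Strien \cite{NS}. Colli, do Nascimento and Vargas \cite{CNV} deduced decay of geometry from the growth of such derivatives for Fibonacci circle coverings. Looking for a quantity that is monotone under inducing is the strategy of \cite{GS,L2,JM}. The square-root estimate for Poincar\'e lengths in Subsection \ref{sec:prop} is standard; compare \cite{LM,L1}. What we add is the choice of $q_n$ and the explicit inequality in Proposition \ref{prop:q}, which needs no starting condition and treats all return times at once. No result of \cite{JM} is used.

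\subsection{Preliminaries}\label{sec:prelim}
Let $I=[0,1]$. We consider $C^3$ maps $f:I\to I$ with $f(\{0,1\})=\{0,1\}$ which are {\it bimodal}, that is, piecewise strictly monotone with exactly two turning points $c<d$. Let $\mathscr B$ consist of those which have no wandering intervals and whose periodic orbits are all hyperbolic repelling. The letters $u,w$ always stand for elements of $\{c,d\}$. We call $u$ {\it quadratic} if $f=f(u)\pm\phi_u^2$ near $u$, where $\phi_u$ is a local $C^3$ diffeomorphism. The Schwarzian derivative is $Sf=D^3f/Df-\frac32(D^2f/Df)^2$.

A finite union $T$ of open intervals is {\it nice} if the forward orbit of $\partial T$ avoids $T$. The components of the domain of the first return map to $T$ are the {\it return domains}. We recall their standard properties when $T$ is nice and contains all critical points. The return time $k$ is constant on a return domain $X$. There is an interval $W$, mapped diffeomorphically by $f^{k-1}$ onto a component of $T$, such that $X$ is a component of $f^{-1}(W)$. A finite union of return domains is again nice.

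\subsection{Twin principal nest}
The following definitions come from \cite{V,JM}. Suppose that $f\in\mathscr B$ and that $c,d$ are recurrent. Take a fixed point $p$ with three preimages, in $(c,d)$ if possible, and let $I^0\ni c$ and $J^0\ni d$ be the open intervals between consecutive preimages. (When there is no such $p$, one works with a bimodal restriction of $f^2$ instead.) The set $I^0\cup J^0$ is nice. For $n\geq1$ let $g_n$ be the first return map to $I^{n-1}\cup J^{n-1}$, and let $I^n\ni c$ and $J^n\ni d$ be its {\it central} return domains. These intervals form the {\it twin principal nest}, with {\it scaling factors}
\[
\lambda_n=\max\left\{\frac{|I^n|}{|I^{n-1}|},\frac{|J^n|}{|J^{n-1}|}\right\}.
\]
Put $g_0=f$.

\begin{definition}\label{def:G}
Such a map $f$ belongs to $\mathscr G$ if, for every $n\geq1$:
\begin{itemize}
\item[(1)] $\omega(c)=\omega(d)$;
\item[(2)] $I^0\cup J^0$ contains the second and third iterates of $c$ and $d$, but not the first;
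\item[(3)] $g_n(c)$ and $g_n(d)$ lie in two distinct non-central return domains, the {\it post-critical domains} $C^n,D^n$;
\item[(4)] $g_n(I^n\cup J^n)\supset I^n\cup J^n$;
\item[(5)] $\omega(c)\cap(I^{n-1}\cup J^{n-1})\subset I^n\cup J^n\cup C^n\cup D^n$;
\item[(6)] $g_n=g_{n-1}^{r_n}$ on $I^n\cup J^n$, for some $r_n\geq2$;
\item[(7)] $g_n=g_{n-1}^{t_n}$ on $C^n\cup D^n$, for some $t_n\geq1$.
\end{itemize}
The cubic polynomials in $\mathscr G$ form the class $\mathscr C$.
\end{definition}

Distinct iterates of $f$ cannot agree on an interval, so for $n\geq2$ the exponents $r_n,t_n$ are the first return times under $g_{n-1}$. They need not be bounded.

\subsection{Statement of results}
Our goal is the following result, which is Theorem 1 of \cite{JM}.

\begin{thm}\label{thm:cubic}
For each $f\in\mathscr C$ there are $C>0$ and $\lambda\in(0,1)$ with $\lambda_n\leq C\lambda^n$ for all $n\geq1$.
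\end{thm}

We prove it in a more general form.

\begin{thm}\label{thm:main}
There is an absolute constant $\lambda\in(0,1)$ with the following property. Let $f\in\mathscr G$. Assume that $c,d$ are the only critical points of $f$, that both are quadratic, and that $Sf<0$ elsewhere. Then $\lambda_n\leq C\lambda^n$ for some $C=C(f)$ and all $n\geq1$.
\end{thm}

A bimodal cubic polynomial has two quadratic critical points, and
\[
Sf(x)=-\frac1{(x-c)^2}-\frac1{(x-d)^2}-\frac12\left(\frac1{x-c}+\frac1{x-d}\right)^2<0.
\]
These properties pass to the restriction of $f^2$ mentioned above. Hence Theorem \ref{thm:main} contains Theorem \ref{thm:cubic}. From now on $f$ is as in Theorem \ref{thm:main}.

Section 2 extracts three combinatorial lemmas from Definition \ref{def:G}. Section 3 applies the Schwarz lemma to single branches of $g_n$. Section 4 introduces $q_n$ and proves Theorem \ref{thm:main}.

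\section{Combinatorics}

\subsection{Combinatorial type}
Write $T^n_c=I^n$, $T^n_d=J^n$ and $T^n=T^n_c\cup T^n_d$. We call $I^n,J^n,C^n,D^n$ the {\it domains of level $n$}. Each of them meets a critical orbit, and hence $\omega(c)$. So if $Y$ is a domain of level $n+1$ and $g_{n+1}|Y=g_n^k$, then by niceness and property (5) each of $g_n(Y),\dots,g_n^{k-1}(Y)$ lies in $C^n$ or in $D^n$.

\begin{lem}\label{lem:type}
Let $n\geq1$. Each $T^{n-1}_u$ contains exactly one of the points $g_n(c),g_n(d)$. Denote this point by $v_n(u)$, and the post-critical domain containing it by $L^n_u$. There are permutations $\pi_n,\sigma_n$ of $\{c,d\}$, not both the identity, such that
\[
T^n_{\pi_nu}\subset g_n(T^n_u)\subset T^{n-1}_{\pi_nu},\qquad
g_n(L^n_u)=T^{n-1}_{\sigma_nu},\qquad
\pi_{n+1}=\sigma_n^{r_{n+1}-1}\pi_n .
\]
\end{lem}

\begin{proof}
Each interval $g_n(T^n_u)$ lies in one component of $T^{n-1}$, so property (4) gives the permutation $\pi_n$ and the first assertion. The second formula defines a self-map $\sigma_n$ of $\{c,d\}$, and the third follows from property (6). Since $\pi_{n+1}$ is onto and $r_{n+1}\geq2$, the map $\sigma_n$ is onto. If $\pi_n=\sigma_n=\id$, then by property (5) the orbit of $c$ never enters $T^{n-1}_d$. This contradicts $d\in\omega(c)$.
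\end{proof}

\subsection{Inducing}
Consider the visits of the critical orbits to $T^{n-1}$ before they return to $T^n$:
\[
P_n=\{g_n^j(u):\ 1\leq j<r_{n+1},\ u=c,d\}\subset L^n_c\cup L^n_d .
\]
Let $M^n_u$ be the component of $T^{n-1}_u\setminus P_n$ containing $u$. Then $T^n_u\subset M^n_u$. The set $P_n\cap T^{n-1}_u$ contains $v_n(u)$ and lies on one side of $u$. Thus one endpoint of $M^n_u$ is the point of this set closest to $u$, and the other is an endpoint of $T^{n-1}_u$.

\begin{lem}\label{lem:ext}
Let $w=\sigma_{n+1}u$. The branch $g_{n+1}:L^{n+1}_u\to T^n_w$ extends, as an iterate of $f$, to a diffeomorphism from an interval in $T^n_u\setminus\{u\}$ onto $M^n_w$.
\end{lem}

\begin{proof}
Put $L=L^{n+1}_u$ and $t=t_{n+1}$. Let $\psi:T^{n-1}_w\to T^{n-1}_{\pi_nu}$ be the inverse branch of $g_n^{t-1}$ with $\psi(T^n_w)=g_n(L)$. It is a composition of $t-1$ inverses of post-critical branches.

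We claim that $g_n(u)\notin\psi(M^n_w)$. Otherwise $r_{n+1}\geq t$ and $g_n^t(u)\in M^n_w$. Since $M^n_w$ avoids $P_n$, this forces $r_{n+1}=t$. Then $g_n^t(u)\in T^n_w$, so $g_n(u)\in g_n(L)$. This is impossible, because $g_n|T^n_u$ takes its extreme value only at $u$, and $u\notin L$.

The half of $T^n_u\setminus\{u\}$ containing $L$ is mapped by $g_n$ diffeomorphically onto a component of $T^{n-1}_{\pi_nu}\setminus\{g_n(u)\}$. By the claim, this component contains $\psi(M^n_w)$. The preimage of $\psi(M^n_w)$ in that half is the required interval.
\end{proof}

For domains $Y$ of level $n+1$ and $X$ of level $n$, with $g_{n+1}|Y=g_n^k$, we draw an arrow $Y\to X$ if $g_n^j(Y)\subset X$ for some $1\leq j\leq k$.

\begin{lem}\label{lem:path}
For all $n\geq1$, $k\geq3$ and $u,w$, there is a path of arrows from $T^{n+k}_u$ to $T^n_w$.
\end{lem}

\begin{proof}
Let $m\geq2$ and $u'=\pi_{m+1}u$. We have the paths
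\begin{align*}
&T^{m+1}_u\to L^m_{\sigma_m^{-1}u'}\to T^{m-1}_{u'},\qquad
T^{m+1}_u\to T^m_{u'}\to T^{m-1}_{\pi_mu'},\\
&T^{m+1}_u\to L^m_{u'}\to T^{m-1}_{\sigma_mu'}\quad\text{if } r_{m+1}\geq3 .
\end{align*}
Call $m$ good if $\pi_m\neq\id$ or $r_{m+1}\geq3$. By Lemma \ref{lem:type}, for good $m$ these paths join each central domain of level $m+1$ to both central domains of level $m-1$. If $m$ is not good, then $\pi_{m+1}=\sigma_m\neq\id$, so $m+1$ is good. Choose a good $m\in\{n+1,n+2\}$ and extend the paths at both ends by the arrows $T^j_u\to T^{j-1}_{\pi_ju}$, which match the central domains of consecutive levels bijectively.
\end{proof}

\section{Poincar\'e metric}

The Poincar\'e metric of an interval $A=(a,b)$ has density
\[
\rho_A(x)=\frac12\left(\frac1{x-a}+\frac1{b-x}\right).
\]
It decreases when $A$ is enlarged, and $\rho_{(-\ell,\ell)}(x)=\ell/(\ell^2-x^2)$. We use two textbook facts. The first is the infinitesimal form of the expansion of cross-ratios \cite[Section IV.1]{MS}; the second is the homterval lemma \cite[Section II.3]{MS}.

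\begin{fact}[Schwarz lemma]\label{fact:schwarz}
If $h:A\to B$ is a $C^3$ diffeomorphism between bounded open intervals and $Sh<0$, then $\rho_B(h(x))|Dh(x)|\geq\rho_A(x)$ for all $x\in A$.
\end{fact}

\begin{fact}\label{fact:hom}
If all iterates of $f$ are monotone on an interval, then either this interval is wandering or each of its points is asymptotic to a periodic orbit.
\end{fact}

We first choose coordinates in which $f$ is even. Near $u$ put $\xi_u=\phi_u/\sqrt{1+K\phi_u^2}$. Then $S\xi_u(u)=S\phi_u(u)-3K(D\phi_u(u))^2$, so we can fix $K>0$ such that $S\xi_u<0$ near $u$. Moreover
\[
f=m_u(\xi_u^2),\qquad\text{where } m_u(y)=f(u)\pm\frac{y}{1-Ky}\ \text{ is a M\"obius map.}
\]
From now on, {\it points, derivatives and Poincar\'e metrics near $u$ are taken in the coordinate $x=\xi_u$}. An iterate $f^k$ from near $u$ to near $w$ becomes
\begin{equation}\label{eq:form}
x\mapsto h(x^2),\qquad h=\xi_w\circ f^{k-1}\circ m_u ,
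\end{equation}
and $Sh<0$ wherever $Dh\neq0$.

\begin{lem}\label{lem:nest}
The intervals $T^n_u$ shrink to $u$. For large $n$ we have $T^n_u=(-\ell_n(u),\ell_n(u))$ for some $\ell_n(u)>0$, and $g_n(x)=h_{n,u}(x^2)$ on this interval. Here $h_{n,u}$ is a diffeomorphism with $Sh_{n,u}<0$ from an interval $(-b,\ell_n(u)^2)\ni0$ onto $T^{n-1}_{\pi_nu}$.
\end{lem}

\begin{proof}
All periodic orbits are repelling, so only countably many points are asymptotic to them. By Fact \ref{fact:hom}, the preimages of $\{c,d\}$ are dense. Hence the maximal length of an interval of monotonicity of $f^k$ tends to $0$ as $k\to\infty$. The return time $k_n$ of $u$ to $T^{n-1}$ under $f$ tends to infinity by property (6). Therefore the interval $W_n\supset f(T^n_u)$ which $f^{k_n-1}$ maps diffeomorphically onto $T^{n-1}_{\pi_nu}$ shrinks to $f(u)$. Since $T^n_u$ is a component of $f^{-1}(W_n)$, the assertions follow from \eqref{eq:form}, with $m_u^{-1}(W_n)$ as the domain of $h_{n,u}$.
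\end{proof}

In the rest of the paper $n$ is large enough for Lemma \ref{lem:nest} to apply from level $n-2$ on. Let $\rho_n$ be the Poincar\'e density on the intervals $T^n_u$, and $\hat\rho_n$ the one on the intervals $M^n_u$. Then $\hat\rho_n\leq\rho_n$ on $T^n$. Put
\[
a_n(u)=|Dh_{n,u}(0)|>0 .
\]

\begin{lem}\label{lem:fold}
The following inequalities hold:
\begin{align}
\rho_{n-1}(g_n(x))\,|Dg_n(x)|&\geq\frac{|x|}{\ell_n(u)}\,\rho_n(x) &&\text{for } x\in T^n_u, \label{eq:central}\\
\hat\rho_{n-1}(g_n(x))\,|Dg_n(x)|&\geq\frac{\ell_{n-1}(u)}{|x|}\,\rho_{n-1}(x) &&\text{for } x\in L^n_u, \label{eq:lateral}\\
a_n(u)\,\ell_{n+1}(u)^2&\leq2\ell_{n-1}(\pi_nu). \label{eq:upper}
\end{align}
\end{lem}

\begin{proof}
Let $\ell=\ell_n(u)$. By the Schwarz lemma for $h_{n,u}$, the left side of \eqref{eq:central} is at least $2|x|\rho_{(-b,\ell^2)}(x^2)\geq|x|/(\ell^2-x^2)$, which is the right side.

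Next let $\ell=\ell_{n-1}(u)$. By Lemma \ref{lem:ext} and \eqref{eq:form}, on $L^n_u$ we have $g_n(x)=h(x^2)$, where $h$ maps a subinterval of $(0,\ell^2)$ diffeomorphically onto $M^{n-1}_{\sigma_nu}$. So the left side of \eqref{eq:lateral} is at least
\[
2|x|\rho_{(0,\ell^2)}(x^2)=\frac{\ell}{|x|}\cdot\frac{\ell}{\ell^2-x^2}.
\]

Finally let $\ell=\ell_{n-1}(\pi_nu)$ and $h=h_{n,u}$, and orient the target so that $v=h(0)>0$. By Lemma \ref{lem:type}, $h(\zeta)=0$ for some $\zeta\in(0,\ell_n(u)^2)$, and so $h$ maps $(0,\ell_n(u)^2)$ onto $(-\ell,v)$. Since $g_n(T^{n+1}_u)$ lies in a post-critical domain, $\ell_{n+1}(u)^2\leq\zeta$. For $0<\eta<\zeta$, compare the Poincar\'e length of $(\eta,\zeta)$ in $(0,\ell_n(u)^2)$ with that of its image in $(-\ell,v)$. The Schwarz lemma gives
\[
\frac{\zeta}{\eta}\leq\frac{v\,(\ell+h(\eta))}{\ell\,(v-h(\eta))}\leq\frac{2\ell}{v-h(\eta)} .
\]
Letting $\eta\to0$ we get $a_n(u)\zeta\leq2\ell$, and \eqref{eq:upper} follows.
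\end{proof}

\section{Decay of geometry}

Define
\[
\tau_n(u)=\frac{\ell_n(u)}{\ell_{n-1}(u)},\qquad
\mu_n=\min\{\tau_k(u):\ |k-n|\leq1,\ u=c,d\}.
\]
The coordinates $\xi_u$ are bi-Lipschitz, so $\lambda_n$ is at most a constant times $\max_u\tau_n(u)$. Let $e_n(u)=\min\{|x|:x\in P_n\cap T^{n-1}_u\}$, and put
\[
q_n=\prod_{u=c,d}a_n(u)\,e_{n-1}(u)>0 .
\]
Theorem \ref{thm:main} rests on two propositions.

\begin{prop}\label{prop:q}
For all large $n$ and each $u$:
\begin{itemize}
\item[(1)] $q_n\leq4\mu_n^{-10}$;
\item[(2)] $q_{n+1}\geq q_n$ and $q_{n+1}\geq\bigl(1+\frac19(1-\tau_n(u))\bigr)\,q_{n-1}$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:spread}
For all large $n$, all $k\geq3$ and all $u,w$, we have $\tau_{n+k}(u)\leq9\,\tau_n(w)^{2^{-k}}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\ell_n(c)\to0$, the series $\sum(1-\tau_n(c))$ diverges. So $q_n\to\infty$ by Proposition \ref{prop:q}(2), and $\mu_n\leq1/2$ for all large $n$ by Proposition \ref{prop:q}(1). Applying part (2) again, at the level and the critical point which realize $\mu_n$, we obtain $q_{n+2}\geq\frac{19}{18}q_{n-2}$ for all large $n$. Part (1) now gives $\mu_n=O((18/19)^{n/40})$. By Proposition \ref{prop:spread} with $k\in\{3,4,5\}$, we have $\tau_{n+4}(u)\leq9\mu_n^{1/32}$ for both $u$. The theorem follows with $\lambda=(18/19)^{1/1280}$, the finitely many initial levels being absorbed in $C$.
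\end{proof}

\subsection{Growth of derivatives}

\begin{proof}[Proof of Proposition \ref{prop:q}]
We omit the argument $u$ from $a_n,e_n,\ell_n,v_n,\tau_n$ when no confusion can arise. By \eqref{eq:upper} and $e_{n-1}\leq\ell_{n-2}$,
\[
q_n\leq\prod_u\frac{2\ell_{n-1}\ell_{n-2}}{\ell_{n+1}^2}
=4\prod_u\frac1{\tau_{n-1}\tau_n^2\tau_{n+1}^2}\leq4\mu_n^{-10}.
\]
This is part (1). For part (2), put $\theta_n=\theta_n(u)=|v_n(u)|/\ell_{n-1}(u)$. Since $v_n(u)\notin T^n_u$, we have $\tau_n\leq\theta_n<1$.

\smallskip\noindent{\it Step 1: the chain rule.}
Let $r=r_{n+1}$ and $x_j=g_n^j(u)$. For $x\in L^n_w$ write $\kappa(x)=\ell_{n-1}(w)/|x|>1$. Near $0$ we have $h_{n+1,u}=g_n^{r-1}\circ h_{n,u}$. Hence \eqref{eq:lateral} and $\hat\rho_{n-1}\leq\rho_{n-1}$ give
\[
\frac{a_{n+1}(u)}{a_n(u)}=\prod_{j=1}^{r-1}|Dg_n(x_j)|
\geq\frac{\rho_{n-1}(x_1)}{\hat\rho_{n-1}(x_r)}\prod_{j=1}^{r-1}\kappa(x_j).
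\]
Multiply these inequalities for $u=c$ and $u=d$. By Lemma \ref{lem:type}, the two points $x_1$ are $v_n(c),v_n(d)$ in some order, and the two points $x_r$ are $v_{n+1}(c),v_{n+1}(d)$. The points $x_j$ with $1\leq j<r$ run through $P_n$. Of the factors $\kappa$ we keep only two, namely $\ell_{n-1}(w)/e_n(w)$ for $w=c,d$. As $\ell_{n-1}\rho_{n-1}(v_n)=1/(1-\theta_n^2)$, we obtain
\begin{equation}\label{eq:gain}
\frac{q_{n+1}}{q_n}\geq\Gamma_n(c)\,\Gamma_n(d),\qquad\text{where }\
\Gamma_n=\frac1{(1-\theta_n^2)\,e_{n-1}\,\hat\rho_{n-1}(v_{n+1})}.
\end{equation}

\smallskip\noindent{\it Step 2: the gain.}
Fix $u$, and orient the coordinate so that $M^{n-1}_u=(-\ell_{n-2},e_{n-1})$. Put $\epsilon=e_{n-1}/\ell_{n-2}$ and $s=v_{n+1}/e_{n-1}$. From $\ell_{n-1}\leq e_{n-1}\leq|v_{n-1}|$ we get
\[
\epsilon\leq\theta_{n-1},\qquad |s|\leq\tau_n\theta_{n+1}\leq\theta_n .
\]
By the formula for the Poincar\'e density,
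\[
\Gamma_n=\frac{2(1-s)(1+\epsilon s)}{(1-\theta_n^2)(1+\epsilon)}
=\left(1+\frac{\theta_n^2-s^2}{1-\theta_n^2}\right)
\left(1+\frac{1-\epsilon}{1+\epsilon}\cdot\frac{1-s^2}{(1+s)^2}\right).
\]
Both factors are at least $1$, and therefore
\begin{equation}\label{eq:gamma}
\Gamma_n\geq1+(\theta_n^2-\tau_n^2\theta_{n+1}^2)+\tfrac18(1-\theta_{n-1})(1-\theta_n^2)\geq1 .
\end{equation}
In particular $q_{n+1}\geq q_n$. At level $n-1$, inequality \eqref{eq:gamma} and $\tau_{n-1}\leq\theta_{n-1}$ give $\Gamma_{n-1}\geq1+\theta_{n-1}^2(1-\theta_n^2)$. Since $y^2+\frac18(1-y)\geq\frac{31}{256}>\frac19$ for every real $y$,
\begin{align*}
\Gamma_{n-1}\Gamma_n
&\geq1+(\theta_n^2-\tau_n^2)+\bigl(\theta_{n-1}^2+\tfrac18(1-\theta_{n-1})\bigr)(1-\theta_n^2)\\
&\geq1+\tfrac19(1-\tau_n^2)\geq1+\tfrac19(1-\tau_n).
\end{align*}
The factors in \eqref{eq:gain} belonging to the other critical point are at least $1$, so part (2) follows.
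\end{proof}

\subsection{Propagation of small scaling factors}\label{sec:prop}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
For a domain $X$ of level $n$, let $\|X\|$ be the minimum of $1$ and the $\rho_{n-1}$-length of $X$. That length is $2\operatorname{artanh}\tau_n(u)$ when $X=T^n_u$, so
\begin{equation}\label{eq:size}
\tau_n(u)\leq\|T^n_u\|\leq3\tau_n(u).
\end{equation}

Suppose that $Y\to X$, where $Y\subset T^n_u$ has level $n+1$. By \eqref{eq:lateral}, the post-critical branches of $g_n$ expand $\rho_{n-1}$. Hence the $\rho_{n-1}$-length of $X$ is at least that of $g_n(Y)$. Now $Y$ contains an interval of $\rho_n$-length $\|Y\|/2$ lying on one side of $u$. The factor $|x|/\ell_n(u)$ in \eqref{eq:central} equals $\tanh y$, where $y$ is the $\rho_n$-distance from $x$ to $u$. As $\tanh$ is increasing and $\tanh y\geq8y/9$ on $[0,1/2]$, the $\rho_{n-1}$-length of $g_n(Y)$ is at least
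\[
\int_0^{\|Y\|/2}\tanh y\,dy\geq\frac{\|Y\|^2}{9}.
\]
Thus $\|Y\|/9\leq(\|X\|/9)^{1/2}$. Iterating this along the path of $k$ arrows given by Lemma \ref{lem:path}, and using \eqref{eq:size}, we get $\tau_{n+k}(u)\leq9(\tau_n(w)/3)^{2^{-k}}$. This proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CNV} E. Colli, M. L. do Nascimento and E. Vargas, Decay of geometry for Fibonacci critical covering maps of the circle, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1533--1551.

\bibitem{GSS} J. Graczyk, D. Sands and G. \'Swi\c atek, Decay of geometry for unimodal maps: negative Schwarzian case, {\it Ann. of Math.} 161 (2005), 613--677.

\bibitem{GS} J. Graczyk and G. \'Swi\c atek, {\it The Real Fatou Conjecture}, Ann. of Math. Studies 144, Princeton University Press, 1998.

\bibitem{J} H. Ji, Wild attractor exists for symmetric Fibonacci bimodal map, arXiv:2609.14905.

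\bibitem{JM} H. Ji and W. Ma, Decay of geometry for a class of cubic polynomials, arXiv:2304.10689.

\bibitem{KN} G. Keller and T. Nowicki, Fibonacci maps re(a$\ell$)visited, {\it Ergodic Theory Dynam. Systems} 15 (1995), 99--120.

\bibitem{L1} M. Lyubich, Combinatorics, geometry and attractors of quasi-quadratic maps, {\it Ann. of Math.} 140 (1994), 347--404. See also: Note on the geometry of generalized parabolic towers, arXiv:math/0212382.

\bibitem{L2} M. Lyubich, Dynamics of quadratic polynomials, I--II, {\it Acta Math.} 178 (1997), 185--297.

\bibitem{LM} M. Lyubich and J. Milnor, The Fibonacci unimodal map, {\it J. Amer. Math. Soc.} 6 (1993), 425--457.

\bibitem{MS} W. de Melo and S. van Strien, {\it One-Dimensional Dynamics}, Springer, Berlin, 1993.

\bibitem{NS} T. Nowicki and S. van Strien, Invariant measures exist under a summability condition for unimodal maps, {\it Invent. Math.} 105 (1991), 123--136.

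\bibitem{S} W. Shen, Decay of geometry for unimodal maps: an elementary proof, {\it Ann. of Math.} 163 (2006), 383--404.

\bibitem{SV} G. \'Swi\c atek and E. Vargas, Decay of geometry in the cubic family, {\it Ergodic Theory Dynam. Systems} 18 (1998), 1311--1329.

\bibitem{V} E. Vargas, Fibonacci bimodal maps, {\it Discrete Contin. Dyn. Syst.} 22 (2008), 807--815.

\end{thebibliography}

\end{document}
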